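\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cross}{cross}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Ricci flow and the curvature of optimal transport]
{Ricci flow does not preserve the Ma--Trudinger--Wang condition (in any dimension)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The condition {\bf A3w} of Ma, Trudinger and Wang strengthens non-negative sectional curvature, and governs the continuity of optimal maps on a Riemannian manifold. It is shown that Ricci flow fails to preserve this condition in every dimension $n\ge2$. More precisely, $S^n$ carries explicit metrics which (1) are non-negatively cross-curved, (2) satisfy the strict condition {\bf A3s}, and (3) have positive curvature operator, but whose Ricci flows violate {\bf A3w}. These metrics are Riemannian submersion quotients of $S^n\times\R$, so the lifting method of Kim and McCann controls their cross-curvature. The flow brings a small region close to Hamilton's cigar times a flat factor, and the cigar is shown not to be {\bf A3w}. The same construction yields spheres which are quotients of Hilbert space but are not isometric to double quotients of compact Lie groups.
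\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behaviour under Ricci flow of the curvature conditions which arise in optimal transportation. Background on the two subjects can be found in the books of Villani \cite{V} and of Chow et al.\ \cite{C+}.

\subsection{Background: cross-curvature and Ricci flow}

Let $M$ be a complete Riemannian manifold. The cost $c=\frac12\dist^2$ is smooth on the complement $N\subset M\times M$ of the cut locus. We write derivatives of $c(x,\bar x)$ as subscripts, barred for the second variable. On $N$ the matrix $c_{i\bar k}$ has an inverse $c^{\bar k i}$.

\begin{definition}[\bf cross-curvature]
For $(x,\bar x)\in N$, $\xi\in T_xM$ and $\eta\in T_{\bar x}M$, put
\begin{align}
h(\xi,\eta)&=-c_{i\bar k}\,\xi^i\eta^{\bar k},\nonumber\\
\cross(\xi,\eta)&=2\big(c_{ij\bar a}c^{\bar a b}c_{b\bar k\bar l}-c_{ij\bar k\bar l}\big)\xi^i\xi^j\eta^{\bar k}\eta^{\bar l}.\label{cross}
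\end{align}
\end{definition}

\noindent This is the tensor of Ma, Trudinger and Wang \cite{MTW}, normalized as by Kim and McCann \cite{KM1}\cite{KM2}, who identified it as a pseudo-Riemannian curvature. The conditions of interest are
\begin{align*}
\text{\bf A3w:}&\qquad \cross(\xi,\eta)\ge0\quad\text{whenever } h(\xi,\eta)=0;\\
\text{\bf A3s:}&\qquad \cross(\xi,\eta)>0\quad\text{whenever } h(\xi,\eta)=0 \text{ and } \xi,\eta\ne0.
\end{align*}
The manifold is \emph{non-negatively cross-curved} if $\cross(\xi,\eta)\ge0$ for all $\xi,\eta$. None of the three conditions is affected by rescaling the metric.

Loeper \cite{L} showed that {\bf A3w} implies non-negative sectional curvature, and that it is necessary for the continuity of optimal maps; see also \cite{FRV2}. Positive sectional curvature does not imply {\bf A3w}, by the examples of Kim \cite{K} and of Figalli, Rifford and Villani \cite{FRV1}. According to the recent preprints \cite{O1}\cite{O2}, on a closed manifold {\bf A3w} is also sufficient for continuity, when the densities are bounded away from zero and infinity.

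It is natural to ask whether {\bf A3w} is preserved by Hamilton's Ricci flow $\partial_tg=-2\Ric$. If it were, the flow could be used to deform and classify the manifolds on which optimal transport is continuous. The question is not ours; to the best of our recollection it is due to Villani. Khan and Zheng \cite{KZ} proved a positive result for a different cost and flow: in complex dimension two, K\"ahler--Ricci flow on tube domains preserves the counterpart of {\bf A3w} for translation-invariant costs.

In dimensions four and higher there is reason for doubt, since Ricci flow can create negative sectional curvature; see Ni \cite{Ni}, B\"ohm and Wilking \cite{BW1}, and Bettiol and Krishnan \cite{BK}. Quotients of Lie groups with bi-invariant metrics are {\bf A3w} by Lebedeva, Petrunin and Zolotov \cite{LPZ}. Thus an example of this kind which starts from such a quotient, as Ni's noncompact one does, already loses {\bf A3w}. This mechanism is absent in dimensions two and three, and for metrics with positive curvature operator, because there the sign of the curvature is preserved \cite{H1}\cite{H2}\cite{H3}. We know of no earlier answer in these cases.

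\subsection{Main results}

Let $g_S$ be the round metric of the unit sphere $S^n\subset\R^{n+1}$. For a Killing field $X$ and $\eps>0$, define
\begin{equation}\label{geps}
g_\eps=g_S-\frac{X^\flat\otimes X^\flat}{\eps^2+|X|^2},
\end{equation}
where $\flat$ and $|\cdot|$ refer to $g_S$. This is a deformation of the type introduced by Cheeger \cite{Ch}.

\begin{theorem}{\bf (Ricci flow destroys A3w)}\label{T:main}
Let $n\ge2$ and $X=x_1\partial_2-x_2\partial_1$.

\noindent 1) Each $g_\eps$ is non-negatively cross-curved, satisfies {\bf A3s}, and has positive curvature operator.

\noindent 2) There is $T_0>0$, independent of $n$, with the following property. If $T\ge T_0$ and $\eps$ is sufficiently small depending on $n$ and $T$, then the Ricci flow starting from $g_\eps$ exists at time $\eps^2T$ and violates {\bf A3w} at that time.

\noindent 3) $S^n$ carries an {\bf A3w} metric with positive curvature operator whose Ricci flow violates {\bf A3w} at every sufficiently small positive time.

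\noindent 4) If $M$ is any closed non-negatively cross-curved manifold, then $S^n\times M$ carries a non-negatively cross-curved metric whose Ricci flow violates {\bf A3w}.
\end{theorem}

\begin{proof}
Section~\ref{S:submersion} proves 1). The other assertions are proved in Section~\ref{S:sphere}, using a convergence result from Section~\ref{S:plane} and a calculation postponed to Section~\ref{S:cigar}.
\end{proof}

\begin{remark}[\bf regularity is lost and then regained]
By \cite{H1}\cite{H2}\cite{H3}\cite{BW2}, the normalized flow of $g_\eps$ converges smoothly to a round metric. It is therefore eventually {\bf A3s} again, by \cite{FRV3}. In between, by \cite{L}\cite{FRV2}, there are densities bounded away from zero and infinity whose optimal map is discontinuous. The case $n=2$ also shows that neither K\"ahler--Ricci flow nor Yamabe flow preserves {\bf A3w} for the distance squared cost.
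\end{remark}

The difficulty in finding such examples is that {\bf A3w} is nonlocal. For the initial metric it must be verified at all pairs of points up to the cut locus, and here the metric is far from round. The idea which makes this possible is due to Kim and McCann \cite{KM2}: lift the pair of points horizontally to a product, and compare the costs upstairs and downstairs. Their comparison holds however thin the quotient is.

As $\eps\to0$, the quotient \eqref{geps} develops a capped cylinder, along which curvature decays like the inverse fourth power of distance. Ricci flow turns this cap into a cigar, whose curvature decays exponentially. On the cigar that decay is too fast for {\bf A3w}.

As a byproduct, Section~\ref{S:Hilbert} applies the same quotient, with an irrational rotation for $X$, to a question of Petrunin on quotients of Hilbert space. The known results on which we rely are collected in Section~\ref{S:pre}.

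\section{Preliminaries}\label{S:pre}

All manifolds in Sections~\ref{S:pre}--\ref{S:cigar} are smooth and complete. On the diagonal of $M\times M$, the form $h$ is the Riemannian metric and
\begin{equation}\label{diag}
\cross(\xi,\eta)=\tfrac43R(\xi\wedge\eta,\xi\wedge\eta);
\end{equation}
see \cite{L}\cite{KM1}. If $\gamma:[0,1]\to M$ is the minimizing geodesic joining a pair in $N$, the Gauss lemma gives
\begin{equation}\label{gauss}
h(\,\cdot\,,\dot\gamma(1))=\dot\gamma(0)^\flat,\qquad h(\dot\gamma(0),\,\cdot\,)=\dot\gamma(1)^\flat .
\end{equation}
The next statement combines Section 3, Theorem 4.5 and Theorem 6.2 of \cite{KM2}, in the numbering of the 2008 preprint.

\begin{theorem}[\bf Kim--McCann]\label{T:KM}
\

\noindent (a) On a Riemannian product, $h$ and $\cross$ are the sums of the corresponding quantities for the factors.

\noindent (b) Let $\pi:\tilde M\to M$ be a Riemannian submersion and $(x,\bar x)\in N$. Let $\tilde\gamma$ be a horizontal lift of the minimizing geodesic from $x$ to $\bar x$. Its endpoints form a pair off the cut locus of $\tilde M$. Given $\xi\in T_xM$ and $\eta\in T_{\bar x}M$, there are vectors $\tilde\xi,\tilde\eta$ at these endpoints which project to $\xi,\eta$, for which the covectors $\tilde h(\tilde\xi,\cdot)$ and $\tilde h(\cdot,\tilde\eta)$ are horizontal, and which satisfy
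\begin{equation}\label{oneill}
h(\xi,\eta)=\tilde h(\tilde\xi,\tilde\eta),\qquad \cross_M(\xi,\eta)\ge\cross_{\tilde M}(\tilde\xi,\tilde\eta).
\end{equation}

\noindent (c) The round sphere is non-negatively cross-curved. If $x\ne\bar x$ and $\xi,\eta\neq0$, then $\cross(\xi,\eta)=0$ only when both vectors are tangent to the minimizing geodesic from $x$ to $\bar x$.
\end{theorem}

\emph{Convergence} of pointed manifolds will mean smooth Cheeger--Gromov convergence. We identify compact subsets of the limit with their images in the approximating manifolds. The following fact is elementary; compare Villani's stability theorem \cite{V3}.

\begin{lemma}[\bf failure of A3w is stable]\label{L:stable}
Suppose $(M_i,g_i,o_i)$ converges to $(M,g,o)$. Each $(x,\bar x)\in N$ has a neighbourhood which misses the cut locus of $M_i$ for large $i$, and on which $c_i\to c$ smoothly. If $M$ violates {\bf A3w}, so does $M_i$ for all large $i$.
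\end{lemma}

\begin{proof}
Let $v$ be the initial velocity of the unique minimizing geodesic from $x$ to $\bar x$. If $(x_i,\bar x_i)\to(x,\bar x)$, then minimizing $g_i$-geodesics from $x_i$ to $\bar x_i$ stay in a fixed compact set, and their limits are minimizing. Their initial velocities therefore tend to $v$. Since $d\exp_x$ is invertible at $v$, the inverse function theorem gives a neighbourhood of $(x,\bar x)$ on which, for large $i$, the minimizing velocity is unique, is not conjugate, and converges smoothly to that of $g$. This proves the first claim.

Now suppose $h(\xi,\eta)=0$ and $\cross(\xi,\eta)<0$. Choose $\zeta$ with $h(\xi,\zeta)=1$ and put
\begin{equation}\label{null}
\eta_i=\eta-\frac{h_i(\xi,\eta)}{h_i(\xi,\zeta)}\,\zeta .
\end{equation}
Then $h_i(\xi,\eta_i)=0$ and $\cross_i(\xi,\eta_i)\to\cross(\xi,\eta)<0$.
\end{proof}

We shall use four standard facts about Ricci flow; see \cite{C+} in addition to the sources named.

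\smallskip
\noindent{\bf R1} (Shi \cite{S}, Chen and Zhu \cite{CZ}). A complete metric of bounded curvature has a unique maximal complete Ricci flow with curvature bounded on compact time intervals. If the lifespan is finite, the curvature is unbounded on it. A bound $|\Rm|\le\Lambda$ at one time gives existence, with $|\Rm|\le2\Lambda$, for a further time depending only on $n$ and $\Lambda$.

\noindent{\bf R2} (Shi \cite{S}). If such a flow has $|\Rm|\le\Lambda$ for all $t\ge0$, then each $|\nabla^k\Rm|$ is uniformly bounded for $t\ge1$.

\noindent{\bf R3} (maximum principle). Along such a flow on $[0,T]$, let $u$ be smooth and bounded, with $u_t\le\Delta u+bu$ for a bounded function $b$. If $u\le0$ initially, then $u\le0$ throughout.

\noindent{\bf R4} (Hamilton \cite{H4}). Consider pointed Ricci flows on closed $n$-manifolds, defined on $[0,T]$ with a common curvature bound. Suppose the initial metrics have a common bound on each $|\nabla^k\Rm|$ and a common positive lower bound on the injectivity radius. Then a subsequence converges smoothly, on all of $[0,T]$, to a complete Ricci flow of bounded curvature.

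\section{Riemannian submersions and the initial metrics}\label{S:submersion}

This section proves assertion 1) of Theorem~\ref{T:main}. Let $\varphi_s$ be the flow of a Killing field $X$ on $S^n$, and define
\begin{equation}\label{pi}
\pi:S^n\times\R\to S^n,\qquad \pi(x,s)=\varphi_{s/\eps}(x).
\end{equation}
Give $S^n\times\R$ the product metric. Its horizontal covectors are the pull-backs
\[
\pi^*q=\big(\varphi_{s/\eps}^*q,\ q(X)/\eps\big),\qquad q\in T^*S^n.
\]
The squared length of $\pi^*q$ is $|q|^2+\eps^{-2}q(X)^2$, which is the quadratic form dual to \eqref{geps}. Hence $\pi$ is a Riemannian submersion onto $(S^n,g_\eps)$. We also read off:
\begin{equation}\label{determined}
\text{a horizontal vector or covector with zero $S^n$-component vanishes.}
\end{equation}

\begin{theorem}[\bf the quotients are strictly regular]\label{T:initial}
For every Killing field $X$ and every $\eps>0$, the metric $g_\eps$ is non-negatively cross-curved and {\bf A3s}.
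\end{theorem}

\begin{proof}
Take nonzero vectors $\xi,\eta$ at a pair $(x,\bar x)\in N$. Let $\tilde\gamma,\tilde\xi,\tilde\eta$ be given by Theorem~\ref{T:KM}(b), and let $\gamma_1,\xi_1,\eta_1$ be their $S^n$-components. The line has zero cross-curvature, so Theorem~\ref{T:KM} gives
\[
\cross_{g_\eps}(\xi,\eta)\ge\cross_{g_S}(\xi_1,\eta_1)\ge0 .
\]
Suppose now that $h(\xi,\eta)=0$ and $\cross_{g_S}(\xi_1,\eta_1)=0$. We derive a contradiction.

If $x=\bar x$, then $\tilde h$ is the product metric, so $\tilde\xi,\tilde\eta$ are horizontal, nonzero and orthogonal. By \eqref{determined}, $\xi_1$ and $\eta_1$ are linearly independent. This contradicts \eqref{diag}.

If $x\ne\bar x$, then $\gamma_1$ is minimizing and, by \eqref{determined}, not constant. The horizontal covectors $\tilde h(\tilde\xi,\cdot)$ and $\tilde h(\cdot,\tilde\eta)$ are nonzero, so $\xi_1,\eta_1\neq0$ by \eqref{determined}. Theorem~\ref{T:KM}(c) yields $\xi_1=\alpha\dot\gamma_1(0)$ and $\eta_1=\beta\dot\gamma_1(1)$ with $\alpha\beta\ne0$. By \eqref{gauss}, the covector
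\[
\tilde h\big(\cdot\,,\tilde\eta-\beta\dot{\tilde\gamma}(1)\big)=\tilde h(\cdot,\tilde\eta)-\beta\dot{\tilde\gamma}(0)^\flat
\]
is horizontal and has zero $S^n$-component. It therefore vanishes, and $\tilde\eta=\beta\dot{\tilde\gamma}(1)$. In the same way $\tilde\xi=\alpha\dot{\tilde\gamma}(0)$. But then \eqref{oneill} gives $h(\xi,\eta)=\alpha\beta\,|\dot{\tilde\gamma}|^2\ne0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:main}(1)]
Only the curvature operator remains. By Theorem~\ref{T:initial}, \eqref{diag} and compactness, the sectional curvatures of $g_\eps$ are at least some $\kappa>0$. For $X=x_1\partial_2-x_2\partial_1$ we have, on a dense open set,
\[
g_\eps=d\rho^2+\frac{\eps^2\sin^2\rho}{\eps^2+\sin^2\rho}\,d\theta^2+\cos^2\rho\;g_{S^{n-2}} .
\]
The curvature operator of this doubly warped product is diagonal in the basis $e_i\wedge e_j$ of an adapted orthonormal frame. Its eigenvalues are thus sectional curvatures, so they are at least $\kappa$. By continuity the bound holds on all of $S^n$.
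\end{proof}

\section{Ricci flow of the limiting plane}\label{S:plane}

The Euclidean counterpart of \eqref{geps} is the metric
\[
g_P=dr^2+\frac{r^2}{1+r^2}\,d\theta^2
\]
on $\R^2$, whose Gauss curvature is $3(1+r^2)^{-2}$. We show that its flow tends to Hamilton's \emph{cigar} \cite{H3},
\[
g_C=dr^2+\tanh^2r\,d\theta^2 .
\]
Convergence results of this kind go back to Wu \cite{W}. For $g_P$ there is a short direct proof, using a variant of Hamilton's curvature potential.

\begin{theorem}[\bf convergence to the cigar]\label{T:plane}
The Ricci flow $g_P(t)$ exists for all $t\ge0$, with Gauss curvature $0\le K\le3$. As $t\to\infty$, $(\R^2,g_P(t),0)$ converges to $(\R^2,g_C,0)$.
\end{theorem}

\begin{proof}
The flow given by {\bf R1} is conformal, and is rotationally symmetric by uniqueness. Away from the origin we may write
\[
g_P(t)=f(s,t)(ds^2+d\theta^2),
\]
where the coordinate $s$ increases outwards and does not depend on $t$. Let $r$ be the distance from the origin at time $t$, and put $\phi=\sqrt f$ and $p=\phi_r$. Since $\partial_r=\phi^{-1}\partial_s$,
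\begin{equation}\label{basic}
f_s=2pf,\qquad p_s=-Kf,\qquad f_t=-2Kf,\qquad p_t=-K_s .
\end{equation}
The function $p$ is smooth across the origin. Indeed $f\,d\theta$ is the one-form dual to the rotation field, and its differential is $2p$ times the area form.

\smallskip
\noindent{\bf Step 1: curvature bound.}
We have $K_t=\Delta K+2K^2$, so $K\ge0$ by {\bf R3}. Thus $\phi$ is a positive concave function of $r\in(0,\infty)$ with $\phi_r(0)=1$, whence $0\le p\le1$. From \eqref{basic},
\[
\Delta p=p_{ss}/f=-K_s-2Kp,\qquad\text{so}\qquad p_t=\Delta p+2Kp .
\]
Therefore $u=K-3p$ solves $u_t=\Delta u+2Ku$. Initially $u=3(1+r^2)^{-2}-3(1+r^2)^{-3/2}\le0$. By {\bf R3},
\[
0\le K\le3p\le3 ,
\]
and by {\bf R1} the flow exists for all time. Moreover $e^{-6t}f(s,0)\le f(s,t)\le1$.

\smallskip
\noindent{\bf Step 2: decay of the defect.}
The cigar is characterized by the equation $\phi_r=1-\phi^2$. Accordingly set
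\[
Q=p+f-1,\qquad D=2p-K .
\]
By \eqref{basic}, $Q_s=fD$ and $Q_t=D_s$. Let $\sigma=\sqrt{1+r^2}$, with $r$ the \emph{initial} distance, and define the smooth function
\[
\psi(\cdot,t)=\log(1+\sigma^{-1})+\int_0^tD(\cdot,\tau)\,d\tau .
\]
At $t=0$ one has $\psi_s=\sigma^{-3}-\sigma^{-2}=Q$. Since $\psi_{st}=D_s=Q_t$, it follows that $\psi_s=Q$ at all times. Hence
\[
\Delta\psi=Q_s/f=D=\psi_t,\qquad |\nabla\psi|=|Q|/\phi .
\]
Both $\psi$ and $|\nabla\psi|$ are bounded on finite time intervals. On the initial unit disc this follows from smoothness. Outside it we use $|D|\le2$, $|Q|\le1$ and $f\ge e^{-6t}/2$.

Along a Ricci flow, Bochner's formula gives $(\partial_t-\Delta)|\nabla\psi|^2=-2|\nabla^2\psi|^2$. Consequently
\[
(\partial_t-\Delta)\big(\psi^2+2t|\nabla\psi|^2\big)\le0 .
\]
By {\bf R3}, $2t|\nabla\psi|^2\le(\log2)^2$. Since $\phi\le1$, we obtain $|Q|\le t^{-1/2}$.

\smallskip
\noindent{\bf Step 3: convergence.}
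At a fixed time, $E=\phi-\tanh r$ satisfies
\[
E_r+(\phi+\tanh r)E=Q,\qquad E(0)=0 .
\]
Thus $|E|\le r\,t^{-1/2}$. In normal coordinates at the origin, which cover the whole surface, $g_P(t)$ therefore tends pointwise to $g_C$. By {\bf R2}, all derivatives of the metric coefficients in these coordinates are locally bounded, uniformly for $t\ge1$. So the convergence is smooth on compact sets.
\end{proof}

\section{Ricci flow on the sphere}\label{S:sphere}

We now transfer Theorem~\ref{T:plane} to $S^n$. In this section $X=x_1\partial_2-x_2\partial_1$, $0<\eps\le1$ and $\hat g_\eps=\eps^{-2}g_\eps$. If $g_R$ is the round metric of radius $R=1/\eps$, and $\flat$ and $|\cdot|$ now refer to $g_R$, then
\[
\hat g_\eps=g_R-\frac{X^\flat\otimes X^\flat}{1+|X|^2}.
\]

\begin{lemma}[\bf limits of the initial metrics]\label{L:limits}
Let $\eps_i\to0$ and $o_i\in S^n$. A subsequence of $(S^n,\hat g_{\eps_i},o_i)$ converges either to $(\R^2,g_P)\times\R^{n-2}$ or to the flat cylinder $S^1\times\R^{n-1}$. The first case occurs when each $o_i$ is a zero of $X$.
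\end{lemma}

\begin{proof}
Write $a=|X|$. After passing to a subsequence, $a(o_i)$ is bounded or tends to infinity.

If it is bounded, then $o_i$ lies at bounded distance from a zero of $X$. In suitable $g_R$-normal coordinates centred at this zero, $X$ is the linear rotation field of the first two coordinates, and $g_R$ converges smoothly to the Euclidean metric. So $\hat g_{\eps_i}$ converges to the product of $g_P$ with $\R^{n-2}$.

For the other case, the complement of the zeros of $X$ is $B\times S^1$, where $B$ is an open hemisphere of dimension $n-1$ and radius $R$. There
\[
\hat g_\eps=g_B+\frac{a^2}{1+a^2}\,d\theta^2 ,
\]
and $a$ is the height function of $B$. Its derivatives of each positive order are bounded independently of $R\ge1$. If $a(o_i)\to\infty$, then the distance from $o_i$ to $\partial B$ tends to infinity, and $a^2/(1+a^2)\to1$ smoothly on balls of any fixed radius about $o_i$.
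\end{proof}

Since the base points were arbitrary, the metrics $\hat g_\eps$ have a common bound on each $|\nabla^k\Rm|$ and a common positive lower bound on the injectivity radius.

\begin{lemma}[\bf limits of the flows]\label{L:flows}
Fix $T>0$ and a zero $o$ of $X$. For small $\eps$ the Ricci flow $\hat g_\eps(t)$ exists on $[0,T]$. Every sequence $\eps_i\to0$ has a subsequence along which $(S^n,\hat g_{\eps_i}(T),o)$ converges to $(\R^2,g_P(T))\times\R^{n-2}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:plane} we can choose $\Lambda>0$ which bounds $|\Rm|$ for all the initial metrics $\hat g_\eps$, and also for the flow $(\R^2,g_P(t))\times\R^{n-2}$ at all times. We claim that for small $\eps$ the flow $\hat g_\eps(t)$ exists on $[0,T]$ with $|\Rm|<2\Lambda$.

If not, {\bf R1} provides $\eps_i\to0$, first times $t_i\le T$ and points $o_i$ at which $|\Rm|=2\Lambda$. It also provides $\tau>0$ such that these flows exist on $[0,t_i+2\tau]$ with $|\Rm|\le4\Lambda$. We may assume $t_i\to t_\infty$. By {\bf R4}, a subsequence based at $o_i$ converges on $[0,t_\infty+\tau]$ to a complete flow of bounded curvature. This flow has $|\Rm|=2\Lambda$ at its base point at time $t_\infty$.

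By Lemma~\ref{L:limits} and the uniqueness in {\bf R1}, however, the limit is either the static flat cylinder or $(\R^2,g_P(t))\times\R^{n-2}$. Both have $|\Rm|\le\Lambda$. This contradiction proves the claim.

Applying {\bf R4}, Lemma~\ref{L:limits} and uniqueness once more, now with base point $o$, gives the stated limit.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:main}(2)]
The cigar violates {\bf A3w}, by Theorem~\ref{T:cigar} below. By Theorem~\ref{T:plane} and Lemma~\ref{L:stable}, there is $T_0$ such that $g_P(T)$ violates {\bf A3w} for every $T\ge T_0$. So does its product with $\R^{n-2}$: use Theorem~\ref{T:KM}(a) with vectors tangent to the first factor. Lemmas~\ref{L:flows} and~\ref{L:stable} now show that $\hat g_\eps(T)$ violates {\bf A3w} for all small $\eps$. Finally, $g_\eps(\eps^2T)=\eps^2\hat g_\eps(T)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:main}(3) and (4)]
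Fix $T$ and $\eps$ as in 2). The set of $t\in[0,\eps^2T]$ at which $g_\eps(t)$ is {\bf A3w} is closed, by Lemma~\ref{L:stable}. It contains $0$ but not $\eps^2T$. Let $t_*$ be its largest element. Then $g_\eps(t_*)$ is {\bf A3w}, while $g_\eps(t)$ is not for $t_*<t\le\eps^2T$. Positivity of the curvature operator is preserved by the flow \cite{H2}, so $g_\eps(t_*)$ is the metric required in 3).

The product of $(S^n,g_\eps)$ with $M$ is non-negatively cross-curved by Theorem~\ref{T:KM}(a). Its Ricci flow is the product of the two flows. For small $\eps$ the flow of $M$ still exists at time $\eps^2T$, and at that time the first factor violates {\bf A3w}. This proves 4).
\end{proof}

\section{The cigar is not A3w}\label{S:cigar}

This section supplies the remaining ingredient of Theorem~\ref{T:main}. The cigar has positive curvature, so the violation cannot be seen on the diagonal. We find it far from the tip, at two points which are almost half a turn apart.

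\begin{theorem}[\bf the cigar is not A3w]\label{T:cigar}
The surface $(\R^2,g_C)$ violates {\bf A3w}.
\end{theorem}

\begin{proof}
\noindent{\bf Step 1: perturbation of a flat cylinder.}
For $\delta>0$, introduce coordinates on the punctured cigar by
\[
\delta e^{x_1}=\sinh^{-2}r,\qquad x_2=2\theta\in\R/4\pi\Z .
\]
Then $dx_1=-2\coth r\,dr$ and $\coth^2r=1+\delta e^{x_1}$, so $4g_C$ takes the form
\[
g^\delta=\frac{dx_1^2+dx_2^2}{1+\delta e^{x_1}} .
\]
Based at $x=(0,0)$, these copies of the cigar converge to the flat cylinder of circumference $4\pi$ as $\delta\to0$. Put
\[
\xi=(3,1),\qquad\eta=(-1,3),\qquad v=3\xi+\eta=(8,6).
\]
Since $6<2\pi$, the pair $(0,v)$ is off the cut locus of the cylinder. By Lemma~\ref{L:stable} and its proof, for small $\delta$ and $(x,\bar x)$ near $(0,v)$, the minimizing $g^\delta$-geodesic is the one close to the straight segment. By the implicit function theorem, it and the cost $c^\delta$ depend smoothly on $(\delta,x,\bar x)$ up to $\delta=0$. The first variation of energy gives, in $C^4$ near $(0,v)$,
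\begin{gather*}
c^\delta(x,\bar x)=\tfrac12|\bar x-x|^2-\tfrac\delta2\Psi(x,\bar x)+O(\delta^2),\\
\Psi(x,\bar x)=|\bar x-x|^2\int_0^1e^{(1-t)x_1+t\bar x_1}\,dt .
\end{gather*}
As $\xi\cdot\eta=0$, formula \eqref{null} provides $\eta^\delta=\eta+O(\delta)$ with $h^\delta(\xi,\eta^\delta)=0$ at $(0,v)$. All third and fourth derivatives of $c^\delta$ are $O(\delta)$. In particular the product of third derivatives in \eqref{cross} is $O(\delta^2)$, and
\begin{equation}\label{expansion}
\cross^\delta(\xi,\eta^\delta)=\delta J+O(\delta^2),\qquad
J=\frac{\partial^4}{\partial a^2\partial b^2}\Big|_{a=b=0}\Psi(a\xi,\,v+b\eta).
\end{equation}

\smallskip
\noindent{\bf Step 2: the sign of $J$.}
With our choice of vectors,
\[
\Psi(a\xi,v+b\eta)=10\big[(3-a)^2+(1+b)^2\big]\int_0^1e^{8t+3(1-t)a-tb}\,dt .
\]
Differentiating,
\begin{align*}
J&=10\int_0^1e^{8t}\Big\{t^2\big[2-36(1-t)+81(1-t)^2\big]+9(1-t)^2\big[2-4t+t^2\big]\Big\}dt\\
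&=10\int_0^1\big(UV''+9U''V\big)\,dt,
\end{align*}
where $U=t^2e^{-t}$ and $V=(1-t)^2e^{9t}$. The function $UV'-U'V$ vanishes at $t=0$ and at $t=1$, so $\int_0^1UV''=\int_0^1U''V$. Substituting $u=1-t$,
\[
J=100\,e^8\int_0^1u^2(u^2+2u-1)e^{-8u}\,du .
\]
The integrand is positive for $u>1$. Extending the integral to infinity therefore gives
\[
J<100\,e^8\Big(\frac{4!}{8^5}+\frac{2\cdot3!}{8^4}-\frac{2!}{8^3}\Big)=-\frac{100\,e^8}{8^4}<0 .
\]
By \eqref{expansion}, $\cross^\delta(\xi,\eta^\delta)<0$ for small $\delta>0$. Hence $4g_C$, and with it $g_C$, violates {\bf A3w}.
\end{proof}

\section{Irrational rotations and quotients of Hilbert space}\label{S:Hilbert}

A \emph{double quotient} is the base of a Riemannian submersion $G\to G/\!/U$, where $G$ is a compact Lie group with a bi-invariant metric and $U\subset G\times G$ is a closed subgroup. By a construction of Terng and Thorbergsson \cite{TT}, double quotients are quotients of Hilbert space; this underlies the proof in \cite{LPZ} that they are {\bf A3w}. Petrunin \cite{P} asked whether, conversely, every closed simply connected Riemannian manifold which is a quotient of Hilbert space is isometric to a double quotient. The submersion \eqref{pi} shows that this fails in each dimension $n\ge3$.

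\begin{theorem}[\bf Hilbert quotients which are not double quotients]
Let $n\ge3$, $X_1=x_1\partial_2-x_2\partial_1$ and $X_2=x_3\partial_4-x_4\partial_3$. Let $g$ be the metric \eqref{geps} with $\eps=1$ and $X=aX_1+bX_2$, where $a/b$ is irrational. Then $(S^n,g)$ is the quotient of a Hilbert space by a group of isometries. It is not the base of any Riemannian submersion from a compact Lie group with a bi-invariant metric.
\end{theorem}

\begin{proof}
The $H^1$ paths $\gamma:[0,1]\to SO(n+1)$ act isometrically on $\mathcal H=L^2([0,1],\mathfrak{so}(n+1))$ by gauge transformations. By \cite{TT}, parallel transport $\Pi:\mathcal H\to SO(n+1)$ is a Riemannian submersion, its fibres are the orbits of the based loops, and $\Pi(\gamma\cdot u)=\gamma(0)\Pi(u)\gamma(1)^{-1}$. With the usual normalization, $(u,s)\mapsto\pi(\Pi(u)e_{n+1},s)$ is thus a Riemannian submersion from $\mathcal H\oplus\R$ onto $(S^n,g)$. Its fibres are the orbits of the group of isometries
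\[
(u,s)\mapsto(\gamma\cdot u,s+\tau),\qquad \gamma(0)=\varphi_{-\tau},\quad\gamma(1)\in SO(n).
\]
This proves the first claim.

For nonzero $q\in T^*S^n$ put $I(q)=(|q|,q(X_1),q(X_2))$, using the round norm. These functions generate a Hamiltonian action of the torus $\mathbf T^3$. Since $n\ge3$, their differentials are independent on a nonempty open set $\Omega$. So the stabilizers of points of $\Omega$ are finite, and $I(\Omega)$ is open. The geodesic flow of $g$ has Hamiltonian $\frac12 I\cdot AI$, where
\[
A=\begin{pmatrix}1&0&0\\0&a^2&ab\\0&ab&b^2\end{pmatrix}.
\]
On each $\mathbf T^3$-orbit it is the linear flow with velocity $AI$. The matrix $A$ is singular, but $Ak\ne0$ for $k\in\Z^3\setminus\{0\}$. Hence this linear flow is dense in the orbit unless $I$ lies in one of countably many planes.

Suppose $P:G\to(S^n,g)$ is a Riemannian submersion, with $G$ compact and bi-invariant. Take $q\in\Omega$ with $I=I(q)$ outside those planes. Lift its geodesic horizontally to $y\exp(tv)$, and let $\mathbf T\subset G$ be the closure of $\exp(\R v)$, with Lie algebra $\mathfrak t$. By continuity the left-invariant field $v$ is horizontal along $y\mathbf T$. The map
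\[
\Phi(z)=g(dP_{yz}v,\,\cdot\,)
\]
sends $\mathbf T$ onto the orbit of $q$, which is a finite quotient of $\mathbf T^3$. It is a homomorphism on the dense subgroup $\exp(\R v)$, and so on all of $\mathbf T$. Its differential $L:\mathfrak t\to\R^3$ is surjective, and $Lv=AI$.

Evaluate the Liouville form on $d\Phi(w)$ for $w\in\mathfrak t$. Since $v$ is horizontal, the result is $g(dPv,dPw)=\langle v,w\rangle$. Since $I$ is homogeneous of degree one, the result is also $I\cdot Lw$. Thus $v=L^*I$, and
\[
(A-LL^*)I=0 .
\]
The matrix $LL^*$ is positive definite, so it differs from $A$. It belongs to a countable set depending only on $G$: up to conjugation $\mathbf T$ is one of the countably many subtori of a maximal torus, and $L$ is rational with respect to the period lattices. The open set $I(\Omega)$ is therefore covered by countably many proper subspaces of $\R^3$, which is impossible.
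\end{proof}

\begin{remark}
The theorem concerns isometry type. These metrics are limits of double quotient metrics, and we make no claim about diffeomorphism types or about $n=2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} R.~Bettiol and A.~Krishnan, \emph{Ricci flow does not preserve positive sectional curvature in dimension four}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{BW1} C.~B\"ohm and B.~Wilking, \emph{Nonnegatively curved manifolds with finite fundamental groups admit metrics with positive Ricci curvature}, Geom. Funct. Anal. 17 (2007).

\bibitem{BW2} C.~B\"ohm and B.~Wilking, \emph{Manifolds with positive curvature operators are space forms}, Ann. of Math. 167 (2008).

\bibitem{Ch} J.~Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973).

\bibitem{CZ} B.-L.~Chen and X.-P.~Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).

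\bibitem{C+} B.~Chow et al., \emph{The Ricci flow: techniques and applications}, Parts I and II, Amer. Math. Soc., 2007 and 2008.

\bibitem{FRV1} A.~Figalli, L.~Rifford and C.~Villani, \emph{On the Ma--Trudinger--Wang curvature on surfaces}, Calc. Var. Partial Differential Equations 39 (2010).

\bibitem{FRV2} A.~Figalli, L.~Rifford and C.~Villani, \emph{Necessary and sufficient conditions for continuity of optimal transport maps on Riemannian manifolds}, Tohoku Math. J. 63 (2011).

\bibitem{FRV3} A.~Figalli, L.~Rifford and C.~Villani, \emph{Nearly round spheres look convex}, Amer. J. Math. 134 (2012).

\bibitem{H1} R.~Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982).

\bibitem{H2} R.~Hamilton, \emph{Four-manifolds with positive curvature operator}, J. Differential Geom. 24 (1986).

\bibitem{H3} R.~Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. 71 (1988).

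\bibitem{H4} R.~Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995).

\bibitem{KZ} G.~Khan and F.~Zheng, \emph{K\"ahler--Ricci flow preserves negative anti-bisectional curvature}, preprint, 2020.

\bibitem{K} Y.-H.~Kim, \emph{Counterexamples to continuity of optimal transport maps on positively curved Riemannian manifolds}, Int. Math. Res. Not. (2008).

\bibitem{KM1} Y.-H.~Kim and R.~J.~McCann, \emph{Continuity, curvature, and the general covariance of optimal transportation}, J. Eur. Math. Soc. 12 (2010).

\bibitem{KM2} Y.-H.~Kim and R.~J.~McCann, \emph{Towards the smoothness of optimal maps on Riemannian submersions and Riemannian products (of round spheres in particular)}, J. Reine Angew. Math. 664 (2012); arXiv:0806.0351.

\bibitem{LPZ} N.~Lebedeva, A.~Petrunin and V.~Zolotov, \emph{Bipolar comparison}, Geom. Funct. Anal. 29 (2019); arXiv:1711.09423.

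\bibitem{L} G.~Loeper, \emph{On the regularity of solutions of optimal transportation problems}, Acta Math. 202 (2009).

\bibitem{MTW} X.-N.~Ma, N.~Trudinger and X.-J.~Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005).

\bibitem{Ni} L.~Ni, \emph{Ricci flow and nonnegativity of sectional curvature}, Math. Res. Lett. 11 (2004).

\bibitem{O1} OpenAI, \emph{Global support and convex injectivity domains under weak MTW}, preprint, 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{Uniform bi-H\"older transport from weak MTW}, preprint, 2026, github.com/openai/math.

\bibitem{P} A.~Petrunin, \emph{Quotients of the Hilbert space}, question on MathOverflow (cited from memory).

\bibitem{S} W.-X.~Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).

\bibitem{TT} C.-L.~Terng and G.~Thorbergsson, \emph{Submanifold geometry in symmetric spaces}, J. Differential Geom. 42 (1995).

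\bibitem{V3} C.~Villani, \emph{Stability of a 4th-order curvature condition arising in optimal transport theory}, J. Funct. Anal. 255 (2008).

\bibitem{V} C.~Villani, \emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{W} L.-F.~Wu, \emph{The Ricci flow on complete $\R^2$}, Comm. Anal. Geom. 1 (1993).

\end{thebibliography}

\end{document}
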